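\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\Rect}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\DeclareMathOperator{\tp}{top}

\title{Restricted Cauchy Sums for the $q$-Whittaker\\ and Skew Schur Polynomials beyond the First Row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imamura, Mucciconi and Sasamoto matched the Cauchy sums for the $q$-Whittaker and the skew Schur polynomials under a restriction on the first row. We extend their identity to the first $m$ rows, for every $m$, and to two levels of the associated processes. This gives a free fermion formula for an observable of the lower rows of the $q$-Whittaker measure. The new identities come from a symmetry of sums of skew Macdonald polynomials, valid for all values of the parameters, which also contains the $(q,u)$ symmetry of He and Wheeler. We then show that the family is complete. Every identity between the two Cauchy sums whose weights are functions of the outer partitions, with values in power series, is a linear combination of ours.
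\end{abstract}

\section{Introduction}\label{s1}

\subsection{The identities and their probabilistic form}

Let $\Pe$ be the set of partitions, let $|q|<1$, and let $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_M)$ be two sets of variables. We write $P_{\la/\rho}(a;q,t)$ and $Q_{\la/\rho}(a;q,t)$ for the skew Macdonald polynomials \cite[Chapter~VI]{Mac}. When the parameters are omitted we mean the $q$-Whittaker case $t=0$. The Cauchy sums for the $q$-Whittaker polynomials and for the skew Schur polynomials agree up to a constant:
\begin{equation}\label{cauchy}
\sum_{\mu\in\Pe}P_\mu(a)Q_\mu(b)=\prod_{i,j}\frac1{(a_ib_j;q)_\infty}
=(q;q)_\infty\sum_{\rho\subset\la}q^{|\rho|}s_{\la/\rho}(a)s_{\la/\rho}(b).
\end{equation}
Imamura, Mucciconi and Sasamoto \cite[Theorem~1.1]{IMS} found that the agreement survives a cutoff on the first row. After summing over their auxiliary partition, the result reads
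\begin{equation}\label{ims}
\sum_{\mu_1\le n}\frac{P_\mu(a)Q_\mu(b)}{(q;q)_{n-\mu_1}}
=\sum_{\substack{\rho\subset\la\\ \la_1\le n}}q^{|\rho|}s_{\la/\rho}(a)s_{\la/\rho}(b),\qquad n\in\Z_{\ge0}.
\end{equation}
The weight on the left depends on $\mu_1$ alone. In this paper we determine how much of the rest of $\mu$ can be seen from the skew Schur side.

Our first result involves a third set of variables $c=(c_1,\dots,c_L)$, which may be empty. We denote by $(n^m)$ the rectangle with $m$ rows of length $n$.

\begin{Theorem}\label{t1}
For all $n,m\in\Z_{\ge0}$,
\begin{equation}\label{main2}
\sum_{\substack{\eta\subset\mu\\ \mu_1\le n}}
\frac{q^{mn-\eta_1-\dots-\eta_m}}{(q;q)_{n-\mu_1}}P_\eta(a)P_{\mu/\eta}(c)Q_\mu(b)
=\sum_{\substack{\rho\subset\kappa\subset\la\\ (n^m)\subset\kappa,\ \la_1\le n}}
q^{|\rho|}s_{\kappa/\rho}(a)s_{\la/\kappa}(c)s_{\la/\rho}(b).
\end{equation}
In particular, when $c$ is empty and $m\ge1$,
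\begin{equation}\label{main1}
\sum_{\mu_1\le n}\frac{q^{mn-\mu_1-\dots-\mu_m}}{(q;q)_{n-\mu_1}}P_\mu(a)Q_\mu(b)
=\sum_{\substack{\rho\subset\la\\ \la_1=\dots=\la_m=n}}q^{|\rho|}s_{\la/\rho}(a)s_{\la/\rho}(b).
\end{equation}
\end{Theorem}

\begin{Remark}
Identity \eqref{ims} is the case $m=0$, $c=\varnothing$ of \eqref{main2}, and its difference in $n$ is the case $m=1$ of \eqref{main1}. The lower rows enter from $m=2$ on. For example, take $n=m=2$, keep the terms of degree two in $a$, and multiply by $q^{-2}(q;q)_2$. Since $P_{(2)}=h_2+qe_2$ and $P_{(1,1)}=e_2$, identity \eqref{main1} becomes
\[
(h_2+qe_2)^{\otimes2}+(1+q)\,e_2^{\otimes2}
=(1-q)\,h_2^{\otimes2}+q\,(h_2+e_2)^{\otimes2}+(1+q^2)\,e_2^{\otimes2},
\]
where $F^{\otimes2}=F(a)F(b)$. The number of variables is arbitrary, so Theorem~\ref{t1}, like Theorem~\ref{t3} below, is also an identity of symmetric functions.
\end{Remark}

We now pass to probability. Let $0<q<1$, and let all variables be positive with $a_ib_j<1$ and $c_ib_j<1$. Consider random pairs $(\eta,\mu)$ and $(\kappa,\la)$ with laws
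\begin{align}
\Prob(\eta,\mu)&=P_\eta(a)P_{\mu/\eta}(c)Q_\mu(b)/Z_{q\mathrm W},\label{qW}\\
\Prob(\kappa,\la)&=\sum_\rho q^{|\rho|}s_{\kappa/\rho}(a)s_{\la/\kappa}(c)s_{\la/\rho}(b)/Z_{\mathrm{pS}}.\label{pS}
\end{align}
These are two-level marginals of the \emph{$q$-Whittaker process} \cite{BC} and of the \emph{periodic Schur process} \cite{B07}. For empty $c$ we have $\eta=\mu$ and $\kappa=\la$, and we recover the measures of the same names. By the branching rule and \eqref{cauchy}, $Z_{q\mathrm W}=(q;q)_\infty Z_{\mathrm{pS}}$.

Fix $\zeta>0$. Let $\chi,\xi_1,\xi_2,\ldots\in\Z_{\ge0}$ and $S\in\Z$ be independent of each other and of the partitions, with
\begin{equation}\label{shifts}
\Prob(\chi\le k)=\frac{(q;q)_\infty}{(q;q)_k},\qquad
\Prob(\xi_i\ge k)=q^k\quad(k\ge0),\qquad
\Prob(S=\ell)=\frac{\zeta^\ell q^{\ell^2/2}}{\Theta(\zeta)},
\end{equation}
where $\Theta(\zeta)=\sum_{\ell\in\Z}\zeta^\ell q^{\ell^2/2}$. We use the convention $\kappa_0=+\infty$.

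\begin{Theorem}\label{t2}
For all $n\in\Z$ and $m\in\Z_{\ge0}$,
\begin{align*}
&{\rm(a)}\quad \Prob\big(\mu_1+\chi\le n,\ \ \eta_i+\xi_i\ge n\text{ for }1\le i\le m\big)=\Prob(\la_1\le n\le\kappa_m),\\
&{\rm(b)}\quad \zeta^mq^{mn-m^2/2}\,
\E\left[\frac{q^{-\eta_1-\dots-\eta_m}}{(-\zeta q^{\frac12+n-m-\mu_1};q)_\infty}\right]
=\Prob(\la_1+S\le n\le\kappa_m+S).
\end{align*}
\end{Theorem}

The case $m=0$ is \cite[Theorem~1.3]{IMS}. The right-hand side of (b) is a probability in a determinantal process, and Corollary~\ref{cdet} writes it as a single determinant when $c$ is empty.

Theorem~\ref{t1} is a boundary case of a symmetry with three parameters $q$, $t$, $u$. Let $\la'$ be the conjugate of $\la$. For $\la_1\le n$ and $\kappa_1\le n$, put
\begin{equation}\label{weights}
B_n(\la;q,t)=\prod_{j=1}^n\frac{(q^{n-j}t^{\la'_j+1};t)_\infty}{(q^{n-j+1}t^{\la'_j};t)_\infty},\qquad
V_{n,m}(\kappa;q,t)=\sum_{1\le i_1<\dots<i_m}\ \prod_{r=1}^m q^{n-\kappa_{i_r}}t^{i_r-r},
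\end{equation}
with $V_{n,0}=1$ and $0^0=1$. Define
\begin{equation}\label{defZ}
Z_{n,m}(q,t,u)=\sum_{\substack{\rho\subset\kappa\subset\la\\ \la_1\le n}}
u^{|\rho|}B_n(\la;q,t)V_{n,m}(\kappa;q,t)\,
P_{\kappa/\rho}(a;q,t)P_{\la/\kappa}(c;q,t)Q_{\la/\rho}(b;q,t).
\end{equation}
By Lemma~\ref{lhol}, this series converges whenever $|q|,|t|,|u|<1$.

\begin{Theorem}\label{t3}
For all $n,m\in\Z_{\ge0}$ and all complex $q$, $t$, $u$ of modulus less than one,
\[
Z_{n,m}(q,t,u)=Z_{n,m}(u,t,q).
\]
\end{Theorem}

Theorem~\ref{t1} is the case $t=u=0$. The theorem of He and Wheeler \cite[Theorem~1.1]{HW} is the case $t=0$, $m=0$.

After \eqref{main1} one may hope to match the entire laws of $\mu$ and $\la$. Our last result shows that this is impossible and that \eqref{main1} is the exact extent of the matching. Let $\tp(\la)$ be the rectangle formed by the longest rows of $\la$. For instance, $\tp(5,5,3,1)=(5,5)$ and $\tp(\varnothing)=\varnothing$.

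\begin{Theorem}\label{t4}
Let $a$ and $b$ be infinite sets of variables and let $g\colon\Pe\to\C[[q]]$. There exists $f\colon\Pe\to\C[[q]]$ such that
\begin{equation}\label{general}
\sum_{\mu\in\Pe}f(\mu)P_\mu(a)Q_\mu(b)=\sum_{\rho\subset\la}g(\la)\,q^{|\rho|}s_{\la/\rho}(a)s_{\la/\rho}(b)
\end{equation}
if and only if $g(\la)=g(\tp(\la))$ for every $\la$. In that case \eqref{general} is a possibly infinite $\C[[q]]$-linear combination of the identities \eqref{main1}, and $f\equiv g\pmod q$.
\end{Theorem}

For example, neither the restriction $\la_2\le k$ nor the restriction $\mu_2\le k$ has a counterpart on the other side. Theorem~\ref{t5} gives the corresponding classification for Macdonald polynomials, and Corollary~\ref{cnum} treats numerical values of $q$.

\subsection{Background and earlier work}

The first rows in the $q$-Whittaker process describe the particles of the $q$-PushTASEP, and the sums $\mu_1+\dots+\mu_m$ degenerate to free energies of $m$ non-intersecting polymer paths \cite{BC,MP}. The periodic Schur process, shifted by $S$, is a system of free fermions at positive temperature \cite{BB,B07}. Identity \eqref{ims} therefore brings determinantal methods to models in the KPZ class, and this was carried out in \cite{IMS3}.

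The proof of \eqref{ims} in \cite{IMS} compares two Fredholm determinants. That paper also shows that \eqref{ims} is equivalent to a matching of Borodin \cite{B18}. A bijective proof and a Littlewood analogue are in \cite{IMS2}. The bijection recovers all of $\mu$ from a pair of skew tableaux, but it uses the entries of the tableaux and not only their shape.

He and Wheeler \cite{HW} showed that \eqref{ims} is the case $u=0$ of a $(q,u)$ symmetry of the periodic $q$-Whittaker measure, and they later treated free boundaries \cite{HW2}. Their symmetries also concern the first row. In \cite[Section~1.3]{HW2} they ask how widespread such symmetries are, and whether other families of symmetric functions have them. Theorems~\ref{t3} and~\ref{t5} answer this for the periodic Macdonald measure, which was introduced by Koshida \cite{Kos}.

Our proof of Theorem~\ref{t3} starts from the idea of \cite{HW}, where the restricted sum is written as an $n$-fold integral by conjugating the partitions and using orthogonality on the torus. We insert into this integral one of Noumi's difference operators \cite{NS}. These operators have been used before to compute observables of Macdonald processes \cite{BCGS}. Here they act on the integration variables, and the new observation is that their coefficients combine with the orthogonality weight and the Cauchy kernel into a function symmetric in $q$ and $u$.

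We note two limits of the results. Theorem~\ref{t2} computes a mixed observable of two levels, but it does not give the joint law of $\eta_1$ and $\mu_1$. The classification concerns weights depending on $\la$, and it does not address weights that also depend on $\rho$.

\subsection{Outline}

Section~\ref{s2} derives the integral formula and deduces Theorems~\ref{t3}, \ref{t1} and~\ref{t2}, in this order. Section~\ref{s3} proves the classification. Section~\ref{s4} relates special cases of Theorem~\ref{t3} to earlier matchings. Appendix~\ref{aa} lists the standard formulas that we use, and Appendix~\ref{ab} proves the convergence of \eqref{defZ}.

\section{Integral formula for restricted Macdonald sums}\label{s2}

In Sections~\ref{s21} and~\ref{s22} we fix $n\ge1$ and $q,t,u\in(0,1)$, and $a$, $b$, $c$ are finite sets of complex numbers. For $z=(z_1,\dots,z_n)$ we put
\[
\hP_\la(z)=P_{\la'}(z;t,q),\qquad \hQ_\la(z)=Q_{\la'}(z;t,q),\qquad
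\Psi(z;a)=\prod_{i,j}(1+z_ia_j).
\]
Thus the partition is conjugated and the two parameters are exchanged. Both $\hP_\la(z)$ and $\hQ_\la(z)$ vanish when $\la_1>n$.

\subsection{Noumi's operators and the weight $V_{n,m}$}\label{s21}

For $k\in\Z_{\ge0}^n$ write $|k|=k_1+\dots+k_n$ and $t^kz=(t^{k_1}z_1,\dots,t^{k_n}z_n)$. For $l\ge0$ define
\begin{equation}\label{noumi}
(H_lF)(z)=\sum_{|k|=l}h_k(z)F(t^kz),\qquad
h_k(z)=\prod_{i<j}\frac{t^{k_i}z_i-t^{k_j}z_j}{z_i-z_j}
\prod_{i,j=1}^n\frac{(qz_i/z_j;t)_{k_i}}{(tz_i/z_j;t)_{k_i}}.
\end{equation}
We quote the following result, with the roles of $q$ and $t$ exchanged.

\begin{Proposition}[{\cite[Section~5]{NS}}]\label{pNS}
If $\kappa_1\le n$, then $H_l\hP_\kappa=G_l(\kappa)\hP_\kappa$, where
\begin{equation}\label{eigen}
\sum_{l\ge0}x^lG_l(\kappa)=\prod_{j=1}^n\frac{(xq^{n-j+1}t^{\kappa'_j};t)_\infty}{(xq^{n-j}t^{\kappa'_j};t)_\infty}.
\end{equation}
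\end{Proposition}

The eigenvalue is expressed through the columns of $\kappa$. Reading it along the rows produces $V_{n,m}$.

\begin{Lemma}\label{lrows}
If $\kappa_1\le n$ and $m\ge0$, then
\begin{equation}\label{VG}
t^{\binom m2}V_{n,m}(\kappa;q,t)=\sum_{l=0}^m(-1)^l\frac{t^{\binom{m-l}2}}{(t;t)_{m-l}}\,G_l(\kappa).
\end{equation}
\end{Lemma}

\begin{proof}
Fix $i\ge1$. The power $t^{i-1}$ occurs in the $j$-th factor of \eqref{eigen} exactly when $\kappa'_j\le i-1$, that is, when $j>\kappa_i$. These contributions telescope:
\[
\prod_{j=\kappa_i+1}^n\frac{1-xq^{n-j+1}t^{i-1}}{1-xq^{n-j}t^{i-1}}
=\frac{1-xq^{n-\kappa_i}t^{i-1}}{1-xt^{i-1}}.
\]
Taking the product over $i$, we get
\[
(x;t)_\infty\sum_{l\ge0}x^lG_l(\kappa)=\prod_{i\ge1}\big(1-xq^{n-\kappa_i}t^{i-1}\big)
=\sum_{m\ge0}(-x)^mt^{\binom m2}V_{n,m}(\kappa;q,t).
\]
Now expand $(x;t)_\infty$ by \eqref{euler} and compare the coefficients of $x^m$.
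\end{proof}

\subsection{The integral formula}\label{s22}

Let $Y_l(q,t,u)$ be the sum \eqref{defZ} with $V_{n,m}(\kappa;q,t)$ replaced by $G_l(\kappa)$. The system \eqref{VG} is triangular, so $G_l$ is a linear combination of $V_{n,0},\dots,V_{n,l}$, and $Y_l$ converges absolutely by Lemma~\ref{lhol}. Let $\T^n$ be the unit torus and $d\omega(z)$ its Haar probability measure.

\begin{Proposition}\label{pint}
For every $l\ge0$,
\begin{equation}\label{integral}
Y_l(q,t,u)=\frac{(t;t)_\infty^n}{n!}\sum_{|k|=l}\int_{\T^n}A_k(z)
\prod_{i,j=1}^n\frac{(qu\,t^{k_i}z_i/z_j;t)_\infty}{(q\,t^{k_i}z_i/z_j;t)_\infty\,(u\,t^{k_i}z_i/z_j;t)_\infty}\,d\omega(z),
\end{equation}
where the function
\[
A_k(z)=\Psi(t^kz;a)\Psi(z;c)\Psi(z^{-1};b)\,
\frac{\prod_{i\ne j}(z_i/z_j;t)_\infty}{\prod_{i,j}(tz_i/z_j;t)_{k_i}}
\prod_{i<j}\frac{t^{k_i}z_i-t^{k_j}z_j}{z_i-z_j}
\]
extends continuously to $\T^n$ and depends on neither $q$ nor $u$.
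\end{Proposition}

\begin{proof}
The denominators $z_i-z_j$ in $A_k$ are cancelled by factors of $\prod_{i\ne j}(z_i/z_j;t)_\infty$. The other denominators do not vanish on $\T^n$, so $A_k$ is continuous there.

For $d\ge0$ and $w=(w_1,\dots,w_n)$, put $C_d(z,w)=\sum_{|\rho|=d}\hP_\rho(z)\hQ_\rho(w)$. By \eqref{Acauchy},
\begin{equation}\label{Cu}
\sum_{d\ge0}u^dC_d(z,w)=C(z,w):=\prod_{i,j=1}^n\frac{(quz_iw_j;t)_\infty}{(uz_iw_j;t)_\infty}.
\end{equation}
Cauchy's estimate in the variable $u$, on a circle of radius between $u$ and $1$, shows that this series converges uniformly for $|z_i|,|w_j|\le1$.

Let $H_l$ act on the variables $z$, and set
\[
F_d(z,w)=\Psi(z;c)\,\Psi(w;b)\,H_l\big[\Psi(z;a)C_d(z,w)\big].
\]
Apply \eqref{Apieri} to $\Psi(z;a)\hP_\rho(z)$, then Proposition~\ref{pNS}, and then \eqref{Apieri} to the two remaining factors $\Psi$. The result is the finite sum
\[
F_d(z,w)=\sum_{|\rho|=d}\ \sum_{\kappa,\la,\sigma}G_l(\kappa)\,
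P_{\kappa/\rho}(a;q,t)P_{\la/\kappa}(c;q,t)Q_{\sigma/\rho}(b;q,t)\,\hP_\la(z)\hQ_\sigma(w),
\]
in which every partition has at most $n$ columns. We now put $w=z^{-1}$ and integrate against the weight $\Delta$ of \eqref{Aorth}. Orthogonality forces $\sigma=\la$ and produces the factor $B_n(\la;q,t)$. Hence
\begin{equation}\label{step}
\frac{(q;t)_\infty^n}{(t;t)_\infty^n}\,Y_l(q,t,u)
=\sum_{d\ge0}\frac{u^d}{n!}\int_{\T^n}F_d(z,z^{-1})\Delta(z)\,d\omega(z).
\end{equation}

Next we evaluate $F_d$ from the definition \eqref{noumi}. Each product $\Delta(z)h_k(z)$ is bounded on $\T^n$, for the same reason as $A_k$. By the uniform convergence of \eqref{Cu}, we may sum over $d$ under the integral. The right-hand side of \eqref{step} becomes
\begin{equation}\label{step2}
\frac1{n!}\sum_{|k|=l}\int_{\T^n}\Psi(t^kz;a)\Psi(z;c)\Psi(z^{-1};b)\,
C(t^kz,z^{-1})\,\Delta(z)h_k(z)\,d\omega(z).
\end{equation}
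The factors of $h_k$ that contain $q$ cancel the initial factors of the denominator of $\Delta$:
\[
\Delta(z)\prod_{i,j=1}^n(qz_i/z_j;t)_{k_i}
=(q;t)_\infty^n\,\frac{\prod_{i\ne j}(z_i/z_j;t)_\infty}{\prod_{i,j=1}^n(qt^{k_i}z_i/z_j;t)_\infty}.
\]
Here the constant $(q;t)_\infty^n$ accounts for the terms $i=j$. Also,
\[
C(t^kz,z^{-1})=\prod_{i,j=1}^n\frac{(qut^{k_i}z_i/z_j;t)_\infty}{(ut^{k_i}z_i/z_j;t)_\infty}.
\]
Inserting these two expressions in \eqref{step2} and cancelling $(q;t)_\infty^n$ in \eqref{step} gives \eqref{integral}.
\end{proof}

\subsection{Proofs of Theorems~\ref{t3}, \ref{t1} and~\ref{t2}}

\begin{proof}[Proof of Theorem~\ref{t3}]
If $n=0$, only empty partitions contribute to \eqref{defZ}, and the sum depends on neither $q$ nor $u$. Let $n\ge1$ and $q,t,u\in(0,1)$. The right-hand side of \eqref{integral} is symmetric in $q$ and $u$, hence so is each $Y_l$. By Lemma~\ref{lrows}, $Z_{n,m}$ is a linear combination of $Y_0,\dots,Y_m$ whose coefficients depend only on $t$. This proves the symmetry on $(0,1)^3$. By Lemma~\ref{lhol} and the identity theorem, it holds on the whole polydisc.
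\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
At $t=0$, the $j$-th factor of $B_n$ is $1/(1-q^{n-j+1})$ if $j>\la_1$ and is $1$ otherwise. In $V_{n,m}$ only the term with $i_r=r$ for all $r$ remains. Thus
\begin{equation}\label{t0}
B_n(\la;q,0)=\frac1{(q;q)_{n-\la_1}},\qquad V_{n,m}(\kappa;q,0)=q^{mn-\kappa_1-\dots-\kappa_m}.
\end{equation}
Setting $u=0$ forces $\rho=\varnothing$, so $Z_{n,m}(q,0,0)$ is the left-hand side of \eqref{main2}.

When both Macdonald parameters vanish, $P$ and $Q$ are skew Schur polynomials. By \eqref{t0} we then have $B_n=1$, and $V_{n,m}$ is the indicator of $(n^m)\subset\kappa$. So $Z_{n,m}(0,0,q)$ is the right-hand side of \eqref{main2}, and Theorem~\ref{t3} gives the equality. For empty $c$ we have $\eta=\mu$ and $\kappa=\la$, which gives \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Write $p(k)=\Prob(\chi\le k)$, so that $p(k)=0$ for $k<0$. Dividing \eqref{main2} by $Z_{\mathrm{pS}}$ gives
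\begin{equation}\label{prob}
\E\big[q^{mn-\eta_1-\dots-\eta_m}\,p(n-\mu_1)\big]=\Prob(\la_1\le n\le\kappa_m).
\end{equation}
This also holds for $n<0$, when both sides vanish. On the event $\mu_1\le n$ we have $\eta_i\le n$, so $q^{n-\eta_i}$ is the conditional probability that $\eta_i+\xi_i\ge n$. This proves (a).

For (b) we use the following formula from \cite[Section~2]{BB} and \cite[Lemma~2.4]{IMS}, valid for all $k\in\Z$ and $\zeta>0$:
\begin{equation}\label{chiS}
\sum_{\ell\in\Z}\zeta^\ell q^{\ell^2/2}\,p(k-\ell)=\frac{\Theta(\zeta)}{(-\zeta q^{\frac12+k};q)_\infty}.
\end{equation}
Replace $n$ by $n-\ell$ in \eqref{prob}, multiply by $\Prob(S=\ell)$ and sum over $\ell$. All terms are nonnegative. On the right we obtain $\Prob(\la_1+S\le n\le\kappa_m+S)$. On the left, the extra factor $q^{-m\ell}$ changes $\zeta$ into $\zeta q^{-m}$ in \eqref{chiS}, and we obtain
\[
\frac{\Theta(\zeta q^{-m})}{\Theta(\zeta)}\,
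\E\left[\frac{q^{mn-\eta_1-\dots-\eta_m}}{(-\zeta q^{\frac12+n-m-\mu_1};q)_\infty}\right].
\]
Completing the square shows that $\Theta(\zeta q^{-m})=\zeta^mq^{-m^2/2}\Theta(\zeta)$.
\end{proof}

\subsection{A determinant formula for the lower rows}

Let $c$ be empty. Define $J^{+}_k$ and $J^{-}_k$ by the Laurent expansions
\[
\sum_{k\in\Z}J^{\pm}_kz^k=\left(\frac{\prod_j(b_j/z;q)_\infty}{\prod_i(a_iz;q)_\infty}\right)^{\pm1},
\qquad \max_jb_j<|z|<\frac1{\max_ia_i}.
\]
By \cite[Theorem~2.2]{B07}, in the form used in \cite[Section~2.2]{IMS}, the random set $X=\{\la_i+S-i+1\}_{i\ge1}$ is a determinantal point process on $\Z$ with kernel
\[
K(x,y)=\sum_{r\in\Z}\frac{\zeta q^{r-1/2}}{1+\zeta q^{r-1/2}}\,J^+_{x-r}J^-_{r-y}.
\]

\begin{Corollary}\label{cdet}
Under the $q$-Whittaker measure, for every $m\ge0$ and $\zeta>0$,
\[
\E\left[\frac{q^{-\mu_1-\dots-\mu_m}}{(-\zeta q^{\frac12-\mu_1};q)_\infty}\right]
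=(-\zeta)^{-m}q^{-m^2/2}\det\big(\mathbf 1_{x=y>m}-K(x,y)\big)_{x,y\ge1},
\]
where the determinant is the limit of its leading principal minors.
\end{Corollary}

\begin{proof}
Take $n=m$ in Theorem~\ref{t2}\,(b). The event on the right is $X\cap\Z_{>0}=\{1,\dots,m\}$. For $r\ge m$, inclusion--exclusion gives
\[
\Prob\big(X\cap\{1,\dots,r\}=\{1,\dots,m\}\big)=(-1)^m\det\big(\mathbf 1_{x=y>m}-K(x,y)\big)_{x,y=1}^r.
\]
These events decrease to the required one as $r\to\infty$.
\end{proof}

\section{Completeness of the family of identities}\label{s3}

\subsection{Restating Theorem~\ref{t4} for Macdonald polynomials}

In this section $a$ and $b$ are infinite sets of variables and $t\in[0,1)$ is fixed. We treat two cases at once. Either $R=\C[[q,u]]$, or $u=0$ and $R=\C[[q]]$. Let $\mathfrak m$ be the maximal ideal of $R$. Functions holomorphic at the origin are identified with their Taylor series. Put
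\[
W_\la(q,u)=\sum_{\rho\subset\la}u^{|\rho|}P_{\la/\rho}(a;q,t)Q_{\la/\rho}(b;q,t).
\]
We call a pair of functions $f,g\colon\Pe\to R$ a \emph{matching} if
\begin{equation}\label{match}
\sum_{\la\in\Pe}f(\la)W_\la(q,u)=\sum_{\la\in\Pe}g(\la)W_\la(u,q).
\end{equation}
The part of $W_\la(q,u)$ of degree $d$ in $a$ vanishes for $|\la|<d$ and is divisible by $u^{|\la|-d}$ otherwise. Hence both sides of \eqref{match} converge $\mathfrak m$-adically in each degree.

Let $\Rect=\{(0,0)\}\cup\Z_{>0}^2$. We identify $(n,m)\in\Rect$ with $(n^m)$, so that $\Rect$ lists each rectangle once, including the empty one. Define
\[
\Phi_{n,m}(\la;q)=
\begin{cases}B_n(\la;q,t)V_{n,m}(\la;q,t),&\la_1\le n,\\ 0,&\la_1>n.\end{cases}
\]
By \eqref{weights},
\begin{equation}\label{order}
\Phi_{n,m}(\la;q)\ \text{ vanishes at $q=0$ to order at least }mn-|\la|.
\end{equation}
Only finitely many rectangles have area below a given bound. Therefore the series in the next theorem converge for any choice of coefficients.

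\begin{Theorem}\label{t5}
A pair $(f,g)$ is a matching if and only if there are $\gamma_{n,m}\in R$ such that
\begin{equation}\label{comb}
f(\la)=\sum_{(n,m)\in\Rect}\gamma_{n,m}\Phi_{n,m}(\la;q),\qquad
g(\la)=\sum_{(n,m)\in\Rect}\gamma_{n,m}\Phi_{n,m}(\la;u)
\end{equation}
for all $\la$. The coefficients $\gamma_{n,m}$ are unique.
\end{Theorem}

The proof reduces everything to the values on rectangles.

\begin{Lemma}\label{lrect}
The following statements hold.
\begin{itemize}
\item[\rm(i)] For every function $g_0\colon\Rect\to R$ there is a unique family $(\gamma_{n,m})$ for which the function $g$ in \eqref{comb} agrees with $g_0$ on $\Rect$.
\item[\rm(ii)] If $(f,g)$ is a matching and $g$ vanishes on $\Rect$, then $f=g=0$.
\end{itemize}
\end{Lemma}

The two parts are proved in Sections~\ref{s32} and~\ref{s33}.

\begin{proof}[Proof of Theorem~\ref{t5}]
By Lemma~\ref{lhol}, the Taylor expansion of \eqref{defZ} may be taken term by term. So Theorem~\ref{t3}, with $c$ empty, says that $(\Phi_{n,m}(\cdot\,;q),\Phi_{n,m}(\cdot\,;u))$ is a matching. Now substitute \eqref{comb} into \eqref{match}. In a fixed degree in $a$ and modulo a fixed power of $\mathfrak m$, only finitely many $\la$ contribute, and by \eqref{order} only finitely many $(n,m)$. Hence every pair \eqref{comb} is a matching.

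Conversely, let $(f,g)$ be a matching. By Lemma~\ref{lrect}\,(i), exactly one family $(\gamma_{n,m})$ reproduces $g$ on $\Rect$. Subtracting the corresponding pair \eqref{comb} leaves a matching whose second function vanishes on $\Rect$. By Lemma~\ref{lrect}\,(ii), it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
For $t=u=0$, equation \eqref{match} is \eqref{general}. By \eqref{t0}, $\Phi_{0,0}(\cdot\,;0)$ is the indicator of $\la=\varnothing$, and for $n,m\ge1$ the function $\Phi_{n,m}(\cdot\,;0)$ is the indicator of $\la_1=\dots=\la_m=n$. The linear combinations of these indicators are exactly the functions of $\tp(\la)$. The corresponding matchings are the identities \eqref{main1}, with the empty rectangle given by $n=0$. Finally, $f\equiv g\pmod q$ by \eqref{comb}.
\end{proof}

\begin{Corollary}\label{cnum}
Let $g\colon\Pe\to\C$ be bounded, and suppose that it is not a function of $\tp(\la)$. Then the set of $q\in(0,1)$ for which \eqref{general} holds with some $f\colon\Pe\to\C$ has no accumulation point in $[0,1)$.
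\end{Corollary}

\begin{proof}
The coefficients of the right-hand side of \eqref{general} in the monomial basis are power series in $q$, dominated by a multiple of those of the skew Schur sum in \eqref{cauchy}. They are therefore holomorphic for $|q|<1$. In each degree, the change of basis to $\{P_\alpha(a)Q_\beta(b)\}$ is holomorphic and invertible for $|q|<1$. By Theorem~\ref{t4}, some coefficient with $\alpha\ne\beta$ is not identically zero. It must vanish at every $q$ in the set considered.
\end{proof}

\subsection{Proof of Lemma~\ref{lrect}\,(i)}\label{s32}

Let $\mathsf M\colon R^{\Rect}\to R^{\Rect}$ be the $R$-linear map that sends $(\gamma_{n,m})$ to the restriction of $g$ to $\Rect$. By \eqref{order} we can write $\mathsf M=\mathsf M_0+u\mathsf M_1$, where $\mathsf M_0$ has entries $\Phi_{n,m}(\la;0)$ and $\mathsf M_1$ is again a well-defined $R$-linear map.

The function $\Phi_{0,0}(\cdot\,;0)$ is the indicator of $\varnothing$. For $n,m\ge1$ and $\la_1\le n$, formula \eqref{weights} gives
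\[
\Phi_{n,m}(\la;0)=(t^{\la'_n+1};t)_\infty\sum_{1\le i_1<\dots<i_m\le\la'_n}\ \prod_{r=1}^mt^{i_r-r}.
\]
On rectangles, $\Phi_{n,m}(\la;0)$ is thus positive when $\la=(n^k)$ with $k\ge m$, and zero otherwise. So $\mathsf M_0$ is block diagonal in $n$, and each block is lower triangular with nonzero diagonal. It is therefore invertible. The $u$-adically convergent series
\[
\sum_{j\ge0}\big(-u\,\mathsf M_0^{-1}\mathsf M_1\big)^j\,\mathsf M_0^{-1}
\]
is then the inverse of $\mathsf M$.\qed

\subsection{Proof of Lemma~\ref{lrect}\,(ii)}\label{s33}

We expand in the Hall--Littlewood basis $P_\alpha(a;0,t)Q_\beta(b;0,t)$ and write $[\alpha,\beta]$ for the operation of taking a coefficient. To first order in $q$ and $u$,
\[
W_\la(q,u)\equiv W^0_\la+qW^1_\la+uW^2_\la,\qquad
W_\la(u,q)\equiv W^0_\la+uW^1_\la+qW^2_\la\pmod{\mathfrak m^2}.
\]
Here $W_\la^0=P_\la(a;0,t)Q_\la(b;0,t)$, the term $W^1_\la$ is homogeneous of degree $|\la|$ in $a$, and
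\[
W^2_\la=P_{\la/(1)}(a;0,t)\,Q_{\la/(1)}(b;0,t).
\]
By \eqref{Abox}, $[\alpha,\beta]W^2_\la$ is nonzero exactly when each of $\alpha$ and $\beta$ is obtained from $\la$ by removing one box.

Suppose that $(f,g)\ne(0,0)$. Let $k$ be the largest integer such that all values of $f$ and $g$ lie in $\mathfrak m^k$. Denote by $f_j$ and $g_j$ the homogeneous parts of degree $j$ in $(q,u)$. In degree $k$, equation \eqref{match} reads $\sum_\la(f_k(\la)-g_k(\la))W^0_\la=0$. Hence $f_k=g_k$, and this function is not identically zero by the choice of $k$. In degree $k+1$, equation \eqref{match} reads
\begin{equation}\label{first}
\sum_\la\big(f_{k+1}(\la)-g_{k+1}(\la)\big)W^0_\la+(q-u)\sum_\la g_k(\la)\big(W^1_\la-W^2_\la\big)=0.
\end{equation}

Choose a partition $\sigma$ of minimal size with $g_k(\sigma)\ne0$. By hypothesis $\sigma$ is not a rectangle, so it has two different removable boxes. Removing one or the other gives partitions $\alpha\ne\beta$ with $\alpha\cup\beta=\sigma$ as diagrams. Apply $[\alpha,\beta]$ to \eqref{first}. The terms $W^0_\la$ contribute nothing, because $\alpha\ne\beta$. The terms $W^1_\la$ can contribute only when $|\la|=|\sigma|-1$, and then $g_k(\la)=0$ by minimality. Among the terms $W^2_\la$, only $\la=\sigma$ contributes. We are left with
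\[
(q-u)\,g_k(\sigma)\cdot[\alpha,\beta]W^2_\sigma=0.
\]
All three factors are nonzero elements of the integral domain $R$, which is a contradiction.\qed

\section{Comparison with earlier matchings}\label{s4}

We take $c$ empty and look at three specializations of Theorem~\ref{t3}.

\emph{The case $t=0$.} By \eqref{t0}, the sum
\[
\sum_{\substack{\rho\subset\la\\ \la_1\le n}}
\frac{q^{mn-\la_1-\dots-\la_m}}{(q;q)_{n-\la_1}}\,u^{|\rho|}P_{\la/\rho}(a;q,0)Q_{\la/\rho}(b;q,0)
\]
is symmetric in $q$ and $u$ for every $m$. For $m=0$ it equals, up to a symmetric factor, $\Prob(\la_1+\chi\le n)$ under the periodic $q$-Whittaker measure. This is the theorem of He and Wheeler. Their contour integral \cite[Theorem~3.1]{HW} is the limit $t\to0$ of \eqref{integral} with $l=0$.

\emph{The case $u=t$.} When the two Macdonald parameters are equal, $P$ and $Q$ are skew Schur polynomials and $B_n=1$. Hence
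\[
Z_{n,m}(q,t,t)=\sum_{\substack{\rho\subset\la\\ \la_1\le n}}V_{n,m}(\la;t,t)\,q^{|\rho|}s_{\la/\rho}(a)s_{\la/\rho}(b).
\]
So every periodic Macdonald measure with $u=t$ is matched with the periodic Schur measure. For $m=0$ the right-hand side does not depend on $t$, and \eqref{ims} is the member $t=0$ of this family. Borodin's matching \cite{B18} rests on a similar phenomenon, namely a Macdonald average that is independent of one parameter; see \cite[Section~4]{IMS}.

\emph{The case $u=0$.} Theorem~\ref{t3} now matches the ordinary Macdonald measure with the periodic Hall--Littlewood measure. For $m=0$ this is closely related to the evaluation in \cite{HW} of a bounded periodic Hall--Littlewood sum as a Macdonald polynomial of rectangular shape, and we claim no novelty for that special case.

Finally, the difference between \eqref{ims} and \eqref{main1} can be stated in terms of spectra. Let $0<q<1$, and let $\langle\cdot,\cdot\rangle$ be the scalar product for which $\{P_\mu\}$ and $\{Q_\mu\}$ are dual bases. Pairing \eqref{main1} with $P_\mu$ in the variables $b$ gives, for $n\ge\mu_1$,
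\[
\sum_{\substack{\rho\subset\la\\ \la_1=\dots=\la_m=n}}q^{|\rho|}\,\langle s_{\la/\rho},P_\mu\rangle\,s_{\la/\rho}
=\frac{q^{mn-\mu_1-\dots-\mu_m}}{(q;q)_{n-\mu_1}}\,P_\mu .
\]
The restricted skew Schur sums are thus the kernels of commuting operators. The operators coming from \eqref{ims} distinguish only the value of $\mu_1$. Those coming from \eqref{main1} have simple joint spectrum, so they determine every $q$-Whittaker function up to a scalar.

\appendix

\section{Notations and formulas}\label{aa}

\subsection{Partitions and $q$-series}

A partition $\la=(\la_1\ge\la_2\ge\cdots)$ is identified with its diagram, and $|\la|$ is its number of boxes. The length of its $j$-th column is $\la'_j$. For $k\in\Z_{\ge0}\cup\{\infty\}$ we write $(x;t)_k=\prod_{0\le j<k}(1-xt^j)$. Euler's expansion is
\begin{equation}\label{euler}
(x;t)_\infty=\sum_{k\ge0}\frac{(-x)^kt^{\binom k2}}{(t;t)_k}.
\end{equation}

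\subsection{Macdonald polynomials}

We use the notation of Section~\ref{s2}. The Cauchy identity \cite[VI (4.13)]{Mac} with parameters $(t,q)$ is
\begin{equation}\label{Acauchy}
\sum_{\rho}\hP_\rho(z)\hQ_\rho(w)=\prod_{i,j}\frac{(qz_iw_j;t)_\infty}{(z_iw_j;t)_\infty}.
\end{equation}
The dual Cauchy identity \cite[VI (5.4)]{Mac} reads
\[
\Psi(z;a)=\sum_\nu P_\nu(a;q,t)\hP_\nu(z)=\sum_\nu Q_\nu(a;q,t)\hQ_\nu(z).
\]
Together with the definition of the skew functions and their duality \cite[VI (7.5), (7.16)]{Mac}, it gives
\begin{equation}\label{Apieri}
\Psi(z;a)\hP_\rho(z)=\sum_{\kappa}P_{\kappa/\rho}(a;q,t)\hP_\kappa(z),\qquad
\Psi(w;b)\hQ_\rho(w)=\sum_{\sigma}Q_{\sigma/\rho}(b;q,t)\hQ_\sigma(w).
\end{equation}
For $q,t\in(0,1)$ and $\la_1,\sigma_1\le n$, orthogonality on the torus and the norm formula \cite[VI (9.5) and VI.9, Example~1]{Mac} state that
\begin{equation}\label{Aorth}
\begin{gathered}
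\frac1{n!}\int_{\T^n}\hP_\la(z)\hQ_\sigma(z^{-1})\Delta(z)\,d\omega(z)
=\delta_{\la,\sigma}\,\frac{(q;t)_\infty^n}{(t;t)_\infty^n}\,B_n(\la;q,t),\\
\text{where}\quad\Delta(z)=\prod_{i\ne j}\frac{(z_i/z_j;t)_\infty}{(qz_i/z_j;t)_\infty}.
\end{gathered}
\end{equation}
For $0\le t<1$, the one-box Pieri rule for Hall--Littlewood functions \cite[III (3.2) and III.5]{Mac} gives
\begin{equation}\label{Abox}
P_{\la/(1)}(a;0,t)=\sum_\alpha v_{\la\alpha}P_\alpha(a;0,t),\qquad
Q_{\la/(1)}(b;0,t)=\sum_\alpha v'_{\la\alpha}Q_\alpha(b;0,t).
\end{equation}
Both sums run over the partitions $\alpha$ obtained from $\la$ by removing one box, and all the coefficients $v_{\la\alpha}$ and $v'_{\la\alpha}$ are positive.

\section{Convergence of the restricted sums}\label{ab}

\begin{Lemma}\label{lhol}
Fix $n,m\ge0$ and finite sets of complex numbers $a$, $b$, $c$. The series \eqref{defZ} converges absolutely and locally uniformly on the polydisc $|q|,|t|,|u|<1$. Its terms and its sum are holomorphic there.
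\end{Lemma}

\begin{proof}
Let $|q|,|t|,|u|\le r<1$, and put $D=\big((-r;r)_\infty/(r;r)_\infty\big)^n$. Directly from \eqref{weights},
\[
|B_n(\la;q,t)|\le D,\qquad |V_{n,m}(\kappa;q,t)|\le\frac1{(r;r)_m}.
\]
For a box $\square$ of $\la$ with arm length $i$ and leg length $j$, let
\[
\mathsf b_\la(\square)=\frac{1-q^it^{j+1}}{1-q^{i+1}t^j}.
\]
Both monomials have modulus at most $r^{j+1}$, and the boxes of one column have distinct leg lengths. Hence, if $\la_1\le n$, the product of $\mathsf b_\la(\square)$ over any set of boxes of $\la$ is holomorphic and has modulus between $D^{-1}$ and $D$.

By the tableau formulas \cite[VI (6.24), (7.13), (7.13$'$)]{Mac}, skew Macdonald polynomials are sums over chains of horizontal strips, with one strip for each variable. The weight of a strip is a power of its variable times a ratio of two products of the kind just bounded. This ratio has modulus at most $D^2$.

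A horizontal strip added to a given partition inside the first $n$ columns is determined by the set of columns that it meets. So there are at most $2^n$ such strips, and each has at most $n$ boxes. Let $A\ge1$ bound the moduli of all the variables. For fixed $\rho$, the absolute values of the terms of \eqref{defZ} then add up to at most
\[
r^{|\rho|}\,\frac{D}{(r;r)_m}\,\big(2^nA^nD^2\big)^{N+L+M}.
\]
This is summable over $\rho\in\Pe$.
\end{proof}

\end{document}
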